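\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Shannon entropy of orthogonal polynomials\\ with an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the entropy
$$
F_n=-\int \log\big(p_n^2(x)w(x)\big)\,p_n^2(x)w(x)\,dx
$$
of orthonormal polynomials, with no assumption on the size or the smoothness of the weight $w$. For several regular families of weights on $[-1,1]$ it is known that $F_n\to\log(\pi)-1$. We prove that this constant is a universal maximum: for each $\varepsilon>0$ there is an $N$ such that, for every weight on $[-1,1]$, at most $N$ degrees satisfy $F_n>\log(\pi)-1+\varepsilon$. For weights carried by a bounded set $\Sigma$ the constant becomes $\log(\pi|\Sigma|/2)-1$, and it is attained on every finite union of intervals. The same extremal property of the Chebyshev polynomials holds for all convex functionals of $p_n^2w$, and there is a sharp counterpart for weights on the whole line. We also find the strong asymptotics, in measure, of $p_n^2w$ for every weight with bounded support, and a necessary and sufficient condition for $F_n\to\log(\pi)-1$.
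\end{abstract}

\section{Introduction and statement of results}

The Shannon entropy of the position density of a quantum particle measures how widely the particle is spread, and it enters the entropic form of the uncertainty principle \cite{BBM}. For the basic solvable systems this density is the square of an orthonormal polynomial times its weight. The entropy of highly excited states is therefore a question about the asymptotics of orthogonal polynomials; see the survey \cite{DMS}.

By a \emph{weight} we mean a function $w\geq0$ on $\R$ with $\int w\,dx=1$ and finite moments of all orders. Its orthonormal polynomials satisfy
\begin{equation}\label{rec}
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
with $a_n>0$ for $n\geq 1$. We put
\begin{equation}\label{defF}
f_n=p_n^2w,\qquad F_n=F_n(w)=-\int f_n\log (f_n)\,dx\in[-\infty,+\infty).
\end{equation}

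For weights on $[-1,1]$, the results of Aptekarev, Buyarov and Dehesa \cite{ABD} give
\begin{equation}\label{univ}
\lim_{n\to\infty}F_n(w)=\log(\pi)-1
\end{equation}
for Jacobi and Bernstein--Szeg\H{o} weights. Beckermann, Mart\'{\i}nez-Finkelshtein, Rakhmanov and Wielonsky \cite{BMRW} showed, in a slightly different normalization, that this constant bounds $\limsup F_n$ throughout the Szeg\H{o} class, and found when it is the limit. Their method needs the $L^2$ asymptotics of $p_n$. Mart\'{\i}nez-Finkelshtein and S\'anchez-Lara \cite{MS} then proved \eqref{univ} for the symmetric Pollaczek weights with $\lambda\geq1$, which lie outside the Szeg\H{o} class. They used the theory of smooth exponential weights \cite{LL}; see also \cite{LL03}. Later work stayed within the Szeg\H{o} class: the entropy integrals can be unbounded there \cite{DK,ADT}, and they converge for Muckenhoupt $A_2$ weights on the circle \cite{AAD}.

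These papers raise the question of how universal the constant $\log(\pi)-1$ is. There can be no universal lower bound: if $w\log w$ is not integrable near $x=1$, then $F_n=-\infty$ for all $n$. Our main result is that the upper bound needs no hypothesis at all, and that it is uniform in the weight. We write $|\Sigma|$ for the Lebesgue measure of $\Sigma$.

\begin{thm}\label{thMain}
Let $\Sigma\subset\R$ be a bounded measurable set with $|\Sigma|>0$, and let $\varepsilon>0$. There exists $N=N(\Sigma,\varepsilon)$ such that, for every weight $w$ vanishing off $\Sigma$,
\begin{equation}\label{mainBound}
F_n(w)\leq\log\Big(\frac{\pi|\Sigma|}{2}\Big)-1+\varepsilon
\end{equation}
for all $n$, with at most $N$ exceptions. In particular, $\limsup_n F_n(w)\leq\log(\pi)-1$ for every weight on $[-1,1]$.
\end{thm}

An arbitrary probability density on $\Sigma$ can have entropy $\log|\Sigma|$. Thus orthogonality alone costs at least $1-\log(\pi/2)=0.548\ldots$ in the limit.

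\begin{remark}
Neither the number nor the location of the exceptions is trivial. For $w=\frac2\pi\sqrt{1-x^2}$, the Fourier series of $\log(\sin\theta)$ gives $F_n=\log(\pi)-1+\frac1{2(n+1)}$, so $N([-1,1],\varepsilon)\geq \frac1{2\varepsilon}-1$. Moreover, any prescribed degree $n\geq1$ can be exceptional. If $T_n$ is the Chebyshev polynomial and $w$ is proportional to $(T_n^2+\delta)^{-1}(1-x^2)^{-1/2}$, then $p_n$ is a multiple of $T_n$, and $F_n\to\log(\pi/2)>\log(\pi)-1$ as $\delta\to0$. Our proof uses compactness and gives no explicit upper bound for $N$.
\end{remark}

On the whole line the recurrence coefficients take the place of $|\Sigma|$. A \emph{block} is a set of consecutive positive integers, finite or infinite.

\begin{thm}\label{thLine}
Given $R\geq1$ and $\varepsilon>0$, there exists $N=N(R,\varepsilon)$ with the following property. Let $w$ be any weight on $\R$, and let $\NN$ be a block such that
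\begin{equation}\label{comparable}
a_n\leq Ra_m,\qquad |b_n-b_m|\leq Ra_m\qquad\text{for all }n,m\in\NN.
\end{equation}
Then, for all $n\in\NN$ with at most $N$ exceptions,
\begin{equation}\label{lineBound}
F_n(w)\leq\log(2\pi a_{n+1})-1+\varepsilon .
\end{equation}
\end{thm}

\begin{remark}
If \eqref{comparable} holds on all dyadic blocks, then \eqref{lineBound} fails for only $O(\log n)$ degrees up to $n$. The known formulas for the Jacobi, Laguerre, Hermite and Pollaczek polynomials \cite{ABD,DMS,MS} all read $F_n=\log(2\pi a_{n+1})-1+o(1)$. They are therefore cases of equality in a single inequality.
\end{remark}

Theorem \ref{thMain} is a special case of a comparison with the Chebyshev polynomials. Let $\rho_L(x)=\pi^{-1}(L^2/4-x^2)^{-1/2}$ be the arcsine density of $[-L/2,L/2]$. For a continuous convex or concave function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$, put
\begin{equation}\label{defLambda}
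\Lambda(\Phi,L)=\frac1\pi\int_{-L/2}^{L/2}\int_0^\pi\Phi\big(2\rho_L(x)\sin^2\theta\big)\,d\theta\,dx .
\end{equation}
This is the limit of $\int\Phi(f_n)\,dx$ for $w=\rho_L$.

\begin{thm}\label{thConvex}
Let $\Sigma$ be as in Theorem \ref{thMain}, let $\Phi$ be continuous and convex on $[0,\infty)$ with $\Phi(0)=0$, and let $\lambda<\Lambda(\Phi,|\Sigma|)$. There exists $N=N(\Sigma,\Phi,\lambda)$ such that, for every weight vanishing off $\Sigma$,
$$
\int\Phi(f_n)\,dx\geq\lambda
$$
for all $n$, with at most $N$ exceptions.
\end{thm}

\begin{remark}
Taking $\Phi(t)=\pm t^q$, we see that the Chebyshev polynomials asymptotically maximize every R\'enyi entropy. For any weight on $[-1,1]$ we have $\limsup\int f_n^q\,dx\leq C_q$ if $0<q<1$, and $\liminf\int f_n^q\,dx\geq C_q$ if $1<q<2$, where
$$
C_q=\frac{2^q}{\pi^{q+1}}\,B\Big(\frac12,q+\frac12\Big)B\Big(\frac12,1-\frac q2\Big).
$$
\end{remark}

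For a fixed weight we can describe $f_n$ itself. It turns out that weak asymptotics always imply strong asymptotics in measure.

\begin{thm}\label{thStrong}
Let $w$ be any weight with bounded support, and let $\Sigma=\{w>0\}$. Suppose that $f_n\,dx\to\nu$ in the weak-$*$ sense along a sequence of degrees $\mathcal S$, and let $\rho$ be the density of the absolutely continuous part of $\nu$. Then $\rho>0$ a.e.\ on $\Sigma$, and there are real functions $\theta_n$ such that, along $\mathcal S$,
$$
f_n-2\rho\sin^2\theta_n\to0\quad\text{in measure on }\Sigma,
$$
and $e^{2ik\theta_n}\to0$ weakly in $L^2(\Sigma)$ for every integer $k\neq0$.
\end{thm}

When $\Sigma$ is an interval, asymptotics of this kind go back to M\'at\'e, Nevai and Totik \cite{MNT}. For general $\Sigma$, Breimesser and Pearson \cite{BP} and Remling \cite{Rem} proved convergence of the associated $m$-functions in value distribution. Our proof upgrades this to convergence in measure.

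The theorems above remove the Szeg\H{o} condition from the criterion of \cite{BMRW}.

\begin{cor}\label{corCrit}
Let $w$ be any weight on $[-1,1]$. Then $F_n\to\log(\pi)-1$ along a sequence of degrees $\mathcal S$ if and only if $w>0$ a.e.\ on $[-1,1]$ and
\begin{equation}\label{UI}
\lim_{K\to\infty}\ \limsup_{n\in\mathcal S}\int_{\{f_n>K\}}f_n\log (f_n)\,dx=0.
\end{equation}
\end{cor}

In particular, \eqref{univ} holds whenever $w>0$ a.e.\ and $p_n\sqrt w$ is bounded in some $L^p$ with $p>2$. So the $L^3$ bound used in \cite{MS} is by itself enough for the Pollaczek weights.

Finally, the Lebesgue measure, rather than the logarithmic capacity, is the right quantity in \eqref{mainBound}.

\begin{cor}\label{corSharp}
For every finite union $\Sigma$ of nondegenerate compact intervals there is a weight vanishing off $\Sigma$ with $\limsup_nF_n=\log(\pi|\Sigma|/2)-1$.
\end{cor}

Let us indicate the method. If Theorem \ref{thMain} failed, there would be weights with more and more exceptional degrees. Ramsey's theorem turns the transfer matrices between those degrees into a random array to which de Finetti's theorem applies, much as in the construction of spreading models \cite{BS}. Seen from a given degree, the data at higher degrees are analytic and the data at lower degrees are anti-analytic. Exchangeability makes the two sides indistinguishable. This forces a reflectionless structure in the sense of \cite{Rem}, together with a uniformly distributed phase. It then remains to show that the arcsine density is the flattest reflectionless density. For this we use a superharmonic function on a slit domain, in the spirit of the sharp inequalities for conjugate functions \cite{Dav,Bae}.

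Section \ref{secRec} collects elementary facts on the recurrence relation, and Section \ref{secArc} constructs the superharmonic functions. The limit array is analyzed in Section \ref{secArray}. Theorems \ref{thMain}, \ref{thLine} and \ref{thConvex} are proved in Section \ref{secUpper}, Theorem \ref{thStrong} in Section \ref{secStrong}, and the corollaries in Section \ref{secCor}.

\section{The recurrence relation}\label{secRec}

Let $\HH$ be the open upper half plane and $\widehat\HH$ its closure in the Riemann sphere. The map
$$
\kappa(\xi)=\frac{\xi-i}{\xi+i}
$$
takes $\widehat\HH$ onto the closed unit disk, and $\overline{\kappa(\xi)}=\kappa(-\bar\xi)$. A \emph{Herglotz function} is an analytic function $H$ on $\HH$ with $\Im H\geq0$. We write $H(x)$ for its boundary values, which are finite a.e., and nonzero a.e.\ unless $H\equiv0$. We use two standard facts.

\begin{itemize}
\item[(H1)] If $H$ is a Herglotz function with $|H(z)|\leq m/\Im z$, then $|\{x:|H(x)|>t\}|\leq Cm/t$ with an absolute constant $C$. This is the weak type inequality for the Cauchy transform of a measure.
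\item[(H2)] If uniformly bounded analytic functions on $\HH$ converge on a nonempty open subset to a bounded analytic function $h$ on $\HH$, then their boundary values converge to those of $h$ weak-$*$ in $L^\infty(\R)$. Indeed, every weak-$*$ limit point has Poisson integral $h$.
\end{itemize}

Consider nonzero solutions $u=(u_n)_{n\geq0}$ of
$$
zu_n=a_{n+1}u_{n+1}+b_nu_n+a_nu_{n-1},\qquad n\geq1,
$$
and put $\zeta_n(u)=-a_{n+1}u_{n+1}/u_n$. Then
\begin{equation}\label{riccati}
\zeta_{n-1}=\frac{-a_n^2}{z-b_n+\zeta_n},\qquad\text{or equivalently}\qquad
-\zeta_n=z-b_n-\frac{a_n^2}{-\zeta_{n-1}} .
\end{equation}
For $z=x\in\R$ and $n<n'$, the map $\zeta_{n'}\mapsto\zeta_n$ is thus a M\"obius transformation given by a real matrix $M_{n,n'}(x)$ with positive determinant. We normalize this matrix to have norm $1$.

For an integer $r\geq0$, let $u^r$ be a nonzero solution with $u^r_r=0$. We also use the solutions $u^{-\infty}=(p_n)$ and $u^{+\infty}=(q_n)$, where
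$$
q_n(z)=\int\frac{p_n(t)w(t)}{t-z}\,dt,\qquad z\in\HH.
$$
Define $Z_{n,r}=\zeta_n(u^r)$. Then $Z_{n,n}=\infty$, and $Z_{n,r}$ is a real rational function if $r\neq n,+\infty$. For a.e.\ real $x$,
\begin{equation}\label{transfer}
Z_{n,r}(x)=M_{n,n'}(x)\big(Z_{n',r}(x)\big)\qquad\text{for all }r.
\end{equation}

\begin{lm}\label{lmZ}
Let $k<n<r$, where $k=-\infty$ and $r=+\infty$ are allowed, and set $a_0=0$.
\begin{enumerate}
\item[i)] The functions $Z_{n,r}$, $-Z_{n,k}-(z-b_n)$ and $1/(Z_{n,k}-Z_{n,r})$ are Herglotz functions, bounded in modulus by $a_{n+1}^2/\Im z$, $a_n^2/\Im z$ and $1/\Im z$, respectively. If $r>n+1$, then $Z_{n,r}(iy)\sim ia_{n+1}^2/y$ as $y\to+\infty$.
\item[ii)] We have $\displaystyle\int\frac{f_n(t)\,dt}{t-z}=\frac1{Z_{n,-\infty}-Z_{n,+\infty}}$. Hence, a.e.\ on $\R$,
\begin{equation}\label{fFormula}
f_n=\frac1\pi\,\frac{\Im Z_{n,+\infty}}{|Z_{n,-\infty}-Z_{n,+\infty}|^2}.
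\end{equation}
\item[iii)] Let $1\leq d<n$, and suppose that $a_m\leq R$ for $|m-n|\leq d$. If $k,k'<n-d$ and $r,r'>n+d$, then for $\Im z\geq2R$,
$$
|Z_{n,r}-Z_{n,r'}|\leq4^{1-d}R,\qquad |Z_{n,k}-Z_{n,k'}|\leq4^{1-d}R.
$$
\end{enumerate}
\end{lm}

\begin{proof}
The $q_m$ satisfy the recurrence for $m\geq1$, and $zq_0=a_1q_1+b_0q_0-1$. Multiplying by $\bar q_m$, summing and taking imaginary parts, we get
$$
-a_{n+1}\Im(q_{n+1}\bar q_n)=\Im z\,\Big(\int\frac{w(t)\,dt}{|t-z|^2}-\sum_{m=0}^n|q_m|^2\Big).
$$
This is positive by Bessel's inequality, so $\Im Z_{n,+\infty}>0$ in $\HH$. For the other solutions we have the initial values $Z_{r-1,r}=0$, $-Z_{k+1,k}=z-b_{k+1}$ and $-Z_{0,-\infty}=z-b_0$. Induction in \eqref{riccati} gives $\Im Z_{n,r}\geq0$ and $\Im(-Z_{n,k})\geq\Im z$. Together with \eqref{riccati}, these inequalities imply i).

By orthogonality, the integral in ii) equals $p_nq_n$. The Wronskian $a_{n+1}(p_nq_{n+1}-p_{n+1}q_n)$ does not depend on $n$ and equals $1$. This proves ii).

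For iii), the two differences are at most $R$ at the indices $n+d-1$ and $n-d+1$, respectively, by i). Each further step of \eqref{riccati} multiplies them by at most $R^2/(\Im z)^2\leq1/4$.
\end{proof}

\section{The arcsine density}\label{secArc}

In this section, nonnegative functions on $\HH$ are extended by zero to $\R\cup\{\infty\}$.

\begin{lm}\label{lmMass}
Let $U\geq0$ be continuous and superharmonic in $\HH$, and let $H:\HH\to\HH$ be analytic. Then
$$
\int_\R U(H(x))\,dx\leq\liminf_{y\to+\infty}\pi y\,U(H(iy)).
$$
\end{lm}

\begin{proof}
The function $h=U\circ H$ is nonnegative and superharmonic, so for $y,\delta>0$,
$$
\pi y\,h(iy+i\delta)\geq\int_\R\frac{y^2}{x^2+y^2}\,h(x+i\delta)\,dx.
$$
Let $\delta\to0$ and then $y\to\infty$, using Fatou's lemma.
\end{proof}

Our first example is
$$
V(\xi)=\min\Big\{1,\ \frac2\pi\arg\frac{1+\xi}{1-\xi}\Big\}.
$$
It is superharmonic in $\HH$, equals $1$ on the unit semicircle, and $V(\xi)\sim\frac4\pi\Im\xi$ as $\xi\to0$. By Lemma \ref{lmMass},
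\begin{equation}\label{Vbound}
\int_\R V(H(x))\,dx\leq4a\qquad\text{if }H(iy)\sim ia/y\text{ as }y\to+\infty.
\end{equation}
The second example expresses the extremal property of the arcsine density.

\begin{lm}\label{lmArc}
Given $L,c>0$, there exist a constant $A\geq0$ and a continuous superharmonic function $U\geq0$ in $\HH$ such that
\begin{equation}\label{obstacle}
\min\Big\{\frac1{\pi v},c\Big\}\leq A+U(iv)\qquad\text{for all }v>0,
\end{equation}
and, for every Herglotz function $H$ with $H(iy)\sim iy$ as $y\to+\infty$,
\begin{equation}\label{Ubound}
AL+\int_\R U(H(x))\,dx\leq\int_{-L/2}^{L/2}\min\{\rho_L,c\}\,dx.
\end{equation}
\end{lm}

\begin{proof}
By dilation we may take $L=2$. Multiplying $A$, $U$ and $c$ by $\pi$, we may replace $1/(\pi v)$ by $1/v$, and $\rho_2$ by $\varrho(x)=(1-x^2)^{-1/2}$. If $c\leq1$, take $A=c$ and $U=0$.

Otherwise write $c=\varrho(t)$ with $0<t<1$, and put
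$$
g=\max\{\varrho-c,0\},\qquad A=\int_t^1\frac{g(s)}{s^2}\,ds=\sqrt{\frac{1-t}{1+t}}<1 .
$$
Let $\phi=\min\{\varrho,c\}-A=\varrho-g-A$ on $(-1,1)$, and $\phi=0$ elsewhere. Then $\phi\geq0$. Let $u$ be its Poisson integral, and define
$$
U(\xi)=u\big(\sqrt{\xi^2+1}\big),
$$
where $\sqrt{\xi^2+1}\sim\xi$ maps $\HH\setminus(0,i]$ conformally onto $\HH$. The two sides of the slit at the point $iv$ correspond to $\pm\sqrt{1-v^2}$. Since $\phi$ is even and continuous on $(-1,1)$, the function $U$ extends continuously to $\HH$, and
$$
U(iv)=\min\{1/v,c\}-A,\qquad0<v\leq1 .
$$

For $v>1$ put $\eta=\sqrt{v^2-1}$. The Poisson integral of $\varrho\,\one_{(-1,1)}$ is $\Re\,(1-z^2)^{-1/2}$, which equals $1/v$ at $z=i\eta$. Hence
$$
A+U(iv)-\frac1v=\frac2\pi\int_t^1g(s)\Big(\frac{\arctan\eta}{s^2}-\frac{\eta}{s^2+\eta^2}\Big)ds\geq0,
$$
because $s^2\eta/(s^2+\eta^2)\leq\eta/(1+\eta^2)\leq\arctan\eta$. This proves \eqref{obstacle}.

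Next we check that $U$ is superharmonic. It is harmonic off the slit. For $|x|<t$ the function $u$ is smooth up to the boundary, and
$$
\frac{\partial u}{\partial y}(x+i0)=\frac2\pi\int_t^1g(s)\Big(\frac1{s^2(1-x^2)}-\frac{s^2+x^2}{(s^2-x^2)^2}\Big)ds\leq0,
$$
since $s^2(1-x^2)\geq s^2-x^2>0$. So at the points $iv$ with $1/c<v<1$, both normal derivatives of $U$ pointing away from the slit are nonpositive, and $U$ is superharmonic near these points. At the points $iv$ with $0<v\leq1/c$, the function $U$ takes its maximum value $c-A$, so the mean value inequality holds there too. Thus $U$ is superharmonic in $\HH\setminus\{i\}$. The point $i$ is removable because $U$ is continuous.

Finally, $\pi y\,U(H(iy))\to\int\phi\,dx=\int_{-1}^1\min\{\varrho,c\}\,dx-2A$. Now \eqref{Ubound} follows from Lemma \ref{lmMass}.
\end{proof}

\section{The limit array}\label{secArray}

Throughout this section we fix $R>0$ and a bounded measurable set $E$ with $|E|>0$. We are given weights $w_j$, blocks $\NN_j$ on which the recurrence coefficients of $w_j$ satisfy
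\begin{equation}\label{bounded}
a_n\leq R,\qquad|b_n|\leq R,
\end{equation}
and finite sets $S_j\subset\NN_j$ with $\#S_j\to\infty$. We are free to pass to a subsequence and to shrink the sets $S_j$, as long as $\#S_j\to\infty$. So we may assume that, as $j\to\infty$,
\begin{itemize}
\item[a)] the distances between different points of $S_j$, and the distance from $S_j$ to $\Z\setminus\NN_j$, tend to infinity;
\item[b)] $a_{n+1}\to a$ uniformly for $n\in S_j$, for some $a\in[0,R]$.
\end{itemize}

Let $x$ be uniformly distributed on $E$. To each subset of $S_j$ with $k$ elements, listed in increasing order, we attach the joint law of the variables $Z_{n,r}(x)$ and $M_{n,n'}(x)$ with indices in this subset, allowing also $r=\pm\infty$. These variables take values in two compact metric spaces: $\widehat\HH$, and the set of real $2\times2$ matrices of norm $1$ with nonnegative determinant. So the laws belong to a compact metric space $\mathcal P_k$.

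For each $m$, split each of $\mathcal P_1,\dots,\mathcal P_m$ into finitely many cells of diameter less than $1/m$. By Ramsey's theorem, for $j$ large enough $S_j$ has a subset of size $m$ such that, for each $k\leq m$, the laws of all its $k$-element subsets lie in one cell. By a diagonal argument we may therefore assume that, for each $k$, the laws of the $k$-element subsets of $S_j$ converge as $j\to\infty$ to a single limit, uniformly in the subset.

These limits are consistent. Kolmogorov's extension theorem gives a random array
$$
Z_{l,r}\quad(l\in\Z,\ r\in\Z\cup\{\pm\infty\}),\qquad M_{l,l'}\quad(l<l'\text{ in }\Z),
$$
in which the subarray indexed by any $k$ integers has the $k$-th limit law. \emph{For the rest of the section $Z$ and $M$ denote this array}, and all statements about it hold almost surely.

A sequence of random variables is \emph{spreadable} if all its subsequences have the same law. We use the theorem of de Finetti and Ryll-Nardzewski \cite[\S1.1]{Kal}: an infinite spreadable sequence in a compact metric space is exchangeable, its empirical measures converge almost surely to a random measure $\mu$, and conditionally on $\mu$ its terms are independent with law $\mu$. For each $l$ this applies to the three sequences
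$$
(Z_{l,l+m})_{m\geq1},\qquad(Z_{l,l-m})_{m\geq1},\qquad(M_{l,l+m})_{m\geq1}.
$$

We introduce the bounded variables
\begin{equation}\label{defX}
X_{l,r}=\kappa(Z_{l,r})\quad(r>l),\qquad X_{l,k}=\kappa(-Z_{l,k})=\overline{\kappa(Z_{l,k})}\quad(k<l).
\end{equation}
A \emph{basic difference} is a variable $X_{l,r}-X_{l,r'}$ with $r$ and $r'$ on the same side of $l$. The indices $\pm\infty$ are allowed.

\begin{lm}\label{lmBasic}
The array has the following properties.
\begin{enumerate}
\item[i)] $Z_{l,l}=\infty$. If $k<l<r$, then $Z_{l,k}$ and $Z_{l,r}$ are finite and different from each other. They are real, except possibly for $Z_{l,+\infty}$.
\item[ii)] If $v$ is a vector of homogeneous coordinates of $Z_{l',r}$, then $M_{l,l'}v$ is either zero or a vector of homogeneous coordinates of $Z_{l,r}$.
\item[iii)] If $Q$ is a polynomial in the variables \eqref{defX} and $\Delta$ is a basic difference, then $\EE[Q\Delta]=0$.
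\end{enumerate}
\end{lm}

\begin{proof}
Before the limit, the variables $Z_{n,r}$, $Z_{n,k}$ and $1/(Z_{n,k}-Z_{n,r})$ are bounded in probability, uniformly in $j$. This follows from Lemma \ref{lmZ} i), (H1), \eqref{bounded} and the boundedness of $E$, and it gives i). Property ii) is a closed condition, which holds before the limit by \eqref{transfer}.

Before the limit, $Q\Delta$ is the boundary value of an analytic function on $\HH$, bounded uniformly in $j$. By a) and Lemma \ref{lmZ} iii), this function tends to zero for $\Im z>2R$. By (H2), its integral over $E$ tends to zero. This proves iii).
\end{proof}

\begin{lm}\label{lmDich}
Up to null sets, the event $\Gamma=\{\det M_{l,l'}>0\}$ does not depend on the pair $l<l'$. On $\Gamma$ we have $Z_{l,l+1}\neq Z_{l,l+2}$. Off $\Gamma$, all basic differences vanish.
\end{lm}

\begin{proof}
Fix $l<l'$ and let $D_{l,l'}=\{\det M_{l,l'}=0\}$. Off $D_{l,l'}$ the matrix defines a bijection taking $Z_{l',r}$ to $Z_{l,r}$ for all $r$. By Lemma \ref{lmBasic} i), we then have $Z_{l,l'}\neq Z_{l,r}$ for $r>l'$, and $Z_{l',k}\neq Z_{l',l}$ for $k<l$.

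On $D_{l,l'}$ the matrix has rank one. Let $\xi'$ and $\xi$ be the points of the sphere that represent its kernel and its range. By Lemma \ref{lmBasic} ii),
$$
\text{for every }r,\quad\text{either}\quad Z_{l',r}=\xi'\quad\text{or}\quad Z_{l,r}=\xi.
$$
Since $Z_{l,l-1}\neq Z_{l,l}$, one of $Z_{l',l-1}$ and $Z_{l',l}$ equals $\xi'$. By Lemma \ref{lmBasic} i), $Z_{l',r}\neq\xi'$ for all $r\geq l'$, and so $Z_{l,r}=\xi$ for these $r$. By the same property, $Z_{l,k}\neq\xi$ for all $k\leq l$, and so $Z_{l',k}=\xi'$ for these $k$.

We have shown that
\begin{align*}
D_{l,l'}&=\{Z_{l,r}\text{ is the same for all }r\geq l'\}\\
&=\{Z_{l',k}\text{ is the same for all }k\leq l\}.
\end{align*}
Thus $D_{l,l'}$ grows when $l'$ increases and when $l$ decreases. But its probability does not depend on $l<l'$. So all these events coincide, and the remaining assertions follow by taking $l'=l+1$.
\end{proof}

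For the rest of the section assume $\PP(\Gamma)>0$. We work on $\Gamma$ with the conditional probability, whose expectation is denoted by $\EE'$.

Let $\mathcal A$ be the weak-$*$ closure in $L^\infty(\Gamma)$ of the polynomials in the variables \eqref{defX}. Let $\mathcal I$ be the weak-$*$ closed linear span of the products $Q\Delta$. Multiplication is separately weak-$*$ continuous, so $\mathcal A$ is an algebra and $\mathcal I$ is an ideal in it. Both are closed under bounded pointwise limits. Since basic differences vanish off $\Gamma$, Lemma \ref{lmBasic} iii) gives
\begin{equation}\label{ideal}
\EE'h=0\qquad\text{for all }h\in\mathcal I.
\end{equation}

\begin{lm}\label{lmCenter}
On $\Gamma$ there are random points $\omega_l\in\HH$ with $M_{l,l'}(\omega_{l'})=\omega_l$ such that $s_l=\kappa(\omega_l)$ satisfies
\begin{equation}\label{averages}
s_l=\lim_{d\to\infty}\frac1d\sum_{m=1}^dX_{l,l+m},\qquad
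\bar s_l=\lim_{d\to\infty}\frac1d\sum_{m=1}^dX_{l,l-m}.
\end{equation}
\end{lm}

\begin{proof}
Let $\mu_l^\pm$ be the limits of the empirical measures of $(Z_{l,l\pm m})_{m\geq1}$. We first show that they agree on $\Gamma$.

Fix $d$ and put $k=l-d-1$. We have $\Gamma=\{\det M_{k,l}>0\}$, and on $\Gamma$,
$$
Z_{l,r}=M_{k,l}^{-1}\big(M_{k,r}(\infty)\big)\qquad\text{for all integers }r>k.
$$
The sequence $(M_{k,r})_{r>k}$ is exchangeable. So, for a real continuous function $\varphi$ on $\R\cup\{\infty\}$, the number $\EE[\one_\Gamma\,\varphi(Z_{l,r})\varphi(Z_{l,r'})]$ is the same for all pairs of distinct integers $r,r'>k$ other than $l$. Expanding the square, we obtain
$$
\EE\bigg[\one_\Gamma\Big(\frac1d\sum_{m=1}^d\big(\varphi(Z_{l,l+m})-\varphi(Z_{l,l-m})\big)\Big)^2\bigg]\leq\frac{4\|\varphi\|_\infty^2}{d}.
$$
Letting $d\to\infty$ gives $\mu_l^+=\mu_l^-$ on $\Gamma$. We call this measure $\mu_l$.

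For $p\geq1$ let $s_{l,p}=\int\kappa^p\,d\mu_l$, and let $s_l=s_{l,1}$. Then
$$
s_{l,p}=\lim_{d\to\infty}\frac1d\sum_{m=1}^dX_{l,l+m}^p,\qquad
\overline{s_{l,p}}=\lim_{d\to\infty}\frac1d\sum_{m=1}^dX_{l,l-m}^p.
$$
The first formula shows that $s_{l,p}-X_{l,l+1}^p\in\mathcal I$ for every $p$. Therefore $h=s_{l,p}-s_l^p$ belongs to $\mathcal I$. The second formula shows that $\bar h\in\mathcal A$. Hence $|h|^2\in\mathcal I$, and \eqref{ideal} gives $h=0$. That is,
$$
\int\kappa^p\,d\mu_l=s_l^p,\qquad p\geq1.
$$

The measure $\mu_l$ is not a point mass, because $Z_{l,l+1}\neq Z_{l,l+2}$ on $\Gamma$. So $|s_l|<1$, and $\mu_l$ is the harmonic measure of the point $\omega_l=\kappa^{-1}(s_l)\in\HH$. Finally, $M_{l,l'}$ takes $Z_{l',r}$ to $Z_{l,r}$ for all $r$. It therefore takes $\mu_{l'}$ to $\mu_l$, and $\omega_{l'}$ to $\omega_l$.
\end{proof}

By \eqref{fFormula}, the counterpart of $f_n$ in the array is
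\begin{equation}\label{deff}
f=\frac1\pi\,\frac{\Im Z_{0,+\infty}}{|Z_{0,-\infty}-Z_{0,+\infty}|^2}.
\end{equation}
Off $\Gamma$ the variable $Z_{0,+\infty}=Z_{0,1}$ is real, so $f=0$ there. On $\Gamma$ we have the following factorization.

\begin{prop}\label{prFactor}
On $\Gamma$,
$$
f=2\rho\,Y\sin^2\theta,\qquad\rho=\frac1{2\pi\Im\omega_0},
$$
where $Y\geq0$, $\EE'[Y\,|\,\omega_0]\leq1$, and $\theta$ is uniformly distributed on $[0,\pi)$ and independent of $(\omega_0,Y)$.
\end{prop}

\begin{proof}
Define
\begin{equation}\label{defW}
W_{l,r}=\frac{Z_{l,r}-\omega_l}{Z_{l,r}-\bar\omega_l}
=\frac{1-\bar s_l}{1-s_l}\cdot\frac{\kappa(Z_{l,r})-s_l}{1-\bar s_l\,\kappa(Z_{l,r})}.
\end{equation}
Then $W_{l,l}=1$, $|W_{l,r}|=1$ for $r\neq+\infty$, and $|W_{l,+\infty}|\leq1$. By Lemma \ref{lmCenter}, the maps $M_{l,l'}$ are rotations in these coordinates. Hence
\begin{equation}\label{cocycle}
W_{l,r}=W_{l,l'}W_{l',r}\qquad\text{for all }l,l'\in\Z\text{ and all }r.
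\end{equation}
In particular, $\sigma=W_{l,+\infty}\overline{W_{l,-\infty}}$ does not depend on $l$. Also $\sigma\neq1$, by Lemma \ref{lmBasic} i). Write $W_{0,-\infty}=e^{2i\theta}$ with $0\leq\theta<\pi$. Substituting $Z=(\omega_0-\bar\omega_0W)/(1-W)$ in \eqref{deff}, we get
$$
f=\frac{|1-W_{0,-\infty}|^2}{4\pi\Im\omega_0}\cdot\frac{1-|\sigma|^2}{|1-\sigma|^2}=2\rho\,Y\sin^2\theta,
\qquad Y=\frac{1-|\sigma|^2}{|1-\sigma|^2}.
$$

By \eqref{averages}, both $s_l$ and $\bar s_l$ belong to $\mathcal A$. So every bounded Borel function of $\omega_l$ belongs to $\mathcal A$. Formula \eqref{averages} also shows that $X_{l,r}-s_l\in\mathcal I$ for $r>l$, and $X_{l,k}-\bar s_l\in\mathcal I$ for $k<l$. Multiply \eqref{defW} by the indicator of $\{|s_l|\leq1-\delta\}$, expand the last denominator in a geometric series, and let $\delta\to0$. Doing the same with the complex conjugate of \eqref{defW}, we find
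\begin{equation}\label{Wideal}
W_{l,r}\in\mathcal I\quad(r>l),\qquad\overline{W_{l,k}}\in\mathcal I\quad(k<l).
\end{equation}

Hence $\sigma\in\mathcal I$, and \eqref{ideal} gives $\EE'[\sigma^p\,|\,\omega_0]=0$ for $p\geq1$. It follows that
$$
\EE'\Big[\Re\frac{1+t\sigma}{1-t\sigma}\,\Big|\,\omega_0\Big]=1,\qquad0<t<1 .
$$
By Fatou's lemma, $\EE'[Y\,|\,\omega_0]\leq1$.

It remains to consider $\theta$. Fix $p\geq1$ and bounded Borel functions $g$ and $h$, and put $e_l=\overline{W_{l,-\infty}}^{\,p}g(\omega_l)$. For $l'<l$, formulas \eqref{cocycle} and \eqref{Wideal} give
$$
e_l\,\overline{e_{l'}}=\overline{W_{l,l'}}^{\,p}\,g(\omega_l)\,\overline{g(\omega_{l'})}\in\mathcal I.
$$
So the $e_l$ are uniformly bounded and orthogonal. By Bessel's inequality, $\EE'[e_l\,h(\sigma)]\to0$ as $l\to\infty$. But this expectation does not depend on $l$, because the law of the array is shift invariant, and $\Gamma$ and $\sigma$ are unchanged by the shift. Thus
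$$
\EE'\big[e^{-2ip\theta}g(\omega_0)h(\sigma)\big]=0,\qquad p\geq1.
$$
This says that $\theta$ is uniformly distributed and independent of $(\omega_0,\sigma)$.
\end{proof}

We can now compare $\rho$ with the arcsine density. Recall that $a$ is the limit in b).

\begin{prop}\label{prCompare}
We have $|E|\,\PP(\Gamma)\leq4a$. Moreover, with $L=\min\{|E|,4a\}$,
\begin{equation}\label{compare}
|E|\;\EE\big[\one_\Gamma\min\{\rho,c\}\big]\leq\int_{-L/2}^{L/2}\min\{\rho_L,c\}\,dx\qquad\text{for all }c>0.
\end{equation}
\end{prop}

The first assertion is a relative of the estimates for the measure of the absolutely continuous spectrum in \cite{DS,Rem2,SS}.

\begin{proof}
For $d\geq1$ put
$$
\omega^\pm_{(d)}=\kappa^{-1}\Big(\frac1d\sum_{m=1}^dX_{0,\pm m}\Big).
$$
By \eqref{averages}, $\omega^+_{(d)}\to\omega_0$ and $\omega^-_{(d)}\to-\bar\omega_0$ on $\Gamma$ as $d\to\infty$.

Form the same expressions before the limit, from $2d+1$ points of $S_j$ with middle point $n$. By Lemma \ref{lmZ} i), for large $j$ they are analytic maps of $\HH$ into $\HH$, and as $y\to+\infty$,
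$$
\omega^+_{(d)}(iy)\sim ia_{n+1}^2/y,\qquad\omega^-_{(d)}(iy)\sim iy.
$$
So we may apply \eqref{Vbound}, with $a_{n+1}$ in place of $a$, to
$$
H=\sqrt{\omega^+_{(d)}}\,\sqrt{-1/\omega^-_{(d)}}
$$
(principal branches), and we may apply \eqref{Ubound} to $H=\omega^+_{(d)}+\omega^-_{(d)}$.

Consider the functions $V(\sqrt\xi\sqrt{-1/\xi'})$ and $U(\xi+\xi')$ on $\HH\times\HH$, extended by zero to $\widehat\HH\times\widehat\HH$. They are nonnegative and lower semicontinuous. Therefore both inequalities survive the limit $j\to\infty$, and then the limit $d\to\infty$ by Fatou's lemma. The first one gives
$$
|E|\,\PP(\Gamma)=|E|\;\EE\big[\one_\Gamma V(\omega_0/|\omega_0|)\big]\leq4a .
$$
In particular, $0<|E|\,\PP(\Gamma)\leq L$. The second one, with $A$ and $U$ chosen for this $L$ and $c$, gives
$$
AL+|E|\;\EE\big[\one_\Gamma U(2i\Im\omega_0)\big]\leq\int_{-L/2}^{L/2}\min\{\rho_L,c\}\,dx.
$$
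By \eqref{obstacle}, $\min\{\rho,c\}\leq A+U(2i\Im\omega_0)$ on $\Gamma$, and \eqref{compare} follows.
\end{proof}

\section{Upper bounds: proof of Theorems \ref{thMain}, \ref{thLine} and \ref{thConvex}}\label{secUpper}

Call a function $\Psi$ on $[0,\infty)$ \emph{admissible} if it is bounded, continuous, concave and nondecreasing, with $\Psi(0)=0$. Such a function can be written as
\begin{equation}\label{mixture}
\Psi(t)=\int_{(0,\infty)}\min\{t,c\}\,d\tau(c),\qquad\tau=-\Psi''\geq0.
\end{equation}
Since $L\Psi(t/L)$ is nondecreasing in $L$, so is $\Lambda(\Psi,L)$. It is also continuous for $L\geq0$ if we set $\Lambda(\Psi,0)=0$.

\begin{prop}\label{prMain}
Let $R,\varepsilon>0$, let $E$ be a bounded measurable set with $|E|>0$, and let $\Psi$ be admissible. There exists $N$ such that, for every weight and every block $\NN$ on which \eqref{bounded} holds,
\begin{equation}\label{concave}
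\int_E\Psi(f_n)\,dx\leq\Lambda\big(\Psi,\min\{|E|,4a_{n+1}\}\big)+\varepsilon
\end{equation}
for all $n\in\NN$, with at most $N$ exceptions.
\end{prop}

\begin{proof}
Suppose not. Then there are $w_j$, $\NN_j$ and $S_j$ as in Section \ref{secArray} such that \eqref{concave} fails for all $n\in S_j$. Form the limit array and put $L=\min\{|E|,4a\}$.

The right hand side of \eqref{fFormula} is continuous at every pair of distinct finite points. By Lemma \ref{lmBasic} i), the variables $f_n(x)$, $n\in S_j$, therefore converge in distribution to the variable $f$ in \eqref{deff}. Hence
\begin{equation}\label{contra}
|E|\;\EE\,\Psi(f)\geq\Lambda(\Psi,L)+\varepsilon.
\end{equation}
Since $f=0$ off $\Gamma$, this forces $\PP(\Gamma)>0$.

The function $\widetilde\Psi(t)=\frac1\pi\int_0^\pi\Psi(2t\sin^2\theta)\,d\theta$ is admissible. By Proposition \ref{prFactor} and the conditional Jensen inequality,
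$$
\EE'\,\Psi(f)=\EE'\,\widetilde\Psi(\rho Y)\leq\EE'\,\widetilde\Psi(\rho).
$$
By \eqref{compare} and the representation \eqref{mixture} of $\widetilde\Psi$,
$$
|E|\;\EE\,\Psi(f)\leq|E|\;\EE\big[\one_\Gamma\widetilde\Psi(\rho)\big]\leq\int_{-L/2}^{L/2}\widetilde\Psi(\rho_L)\,dx=\Lambda(\Psi,L).
$$
This contradicts \eqref{contra}.
\end{proof}

Let $\Phi$ be continuous and convex with $\Phi(0)=0$. For $K>0$, let $\Phi_K$ coincide with $\Phi$ on $[0,K]$ and continue linearly with slope $\beta_K=\Phi'(K+)$. Then $\Phi_K\uparrow\Phi$ as $K\to\infty$, and $\Psi_K(t)=\beta_Kt-\Phi_K(t)$ is admissible. Since $\int f_n\,dx=1$,
\begin{equation}\label{trunc}
\int\Phi(f_n)\,dx\geq\beta_K-\int\Psi_K(f_n)\,dx .
\end{equation}
By monotone convergence,
\begin{equation}\label{monot}
\beta_K-\Lambda(\Psi_K,L)=\Lambda(\Phi_K,L)\uparrow\Lambda(\Phi,L),\qquad K\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thConvex}]
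If $\Sigma\subset[-R,R]$, then \eqref{bounded} holds for all $n\geq1$ and all weights vanishing off $\Sigma$. Choose $K$ and $\varepsilon>0$ with $\Lambda(\Phi_K,|\Sigma|)\geq\lambda+\varepsilon$. Apply Proposition \ref{prMain} with $E=\Sigma$ and $\Psi=\Psi_K$, and use the monotonicity of $\Lambda(\Psi_K,\cdot)$. By \eqref{trunc} and \eqref{monot}, $\int\Phi(f_n)\,dx\geq\lambda$ with boundedly many exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Take $\Phi(t)=t\log t$ in Theorem \ref{thConvex}. The classical integrals
$$
\int\rho_L\log(\rho_L)\,dx=-\log\frac{\pi L}4,\qquad
\frac1\pi\int_0^\pi2\sin^2\theta\,\log(2\sin^2\theta)\,d\theta=1-\log2
$$
give
\begin{equation}\label{value}
\Lambda(t\log t,L)=1-\log\frac{\pi L}2,
\end{equation}
and \eqref{mainBound} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLine}]
The statement is invariant under translations and dilations of $x$. So we may assume that $a_m=1$ and $b_m=0$ for some $m\in\NN$. Then $1/R\leq a_n\leq R$ and $|b_n|\leq R$ on $\NN$. At the cost of one exception, we consider only those $n\in\NN$ for which $n+1\in\NN$.

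Let $\Phi(t)=t\log t$. By Dini's theorem the convergence in \eqref{monot} is uniform for $4/R\leq L\leq4R$. Fix $K$ so that the error there is at most $\varepsilon/3$. We have $\Psi_K(t)\leq C_K\sqrt t$, and $\int x^2f_n\,dx=a_n^2+b_n^2+a_{n+1}^2\leq3R^2$. By the Cauchy--Schwarz inequality,
$$
\int_{|x|>T}\Psi_K(f_n)\,dx\leq C_KR\sqrt{6/T}\leq\varepsilon/3
$$
for some $T\geq2R$ depending only on $R$ and $\varepsilon$. Now apply Proposition \ref{prMain} with $E=[-T,T]$, $\Psi=\Psi_K$ and $\varepsilon/3$. By \eqref{trunc} and \eqref{value},
$$
-F_n\geq\Lambda(\Phi,4a_{n+1})-\varepsilon=1-\log(2\pi a_{n+1})-\varepsilon
$$
with boundedly many exceptions.
\end{proof}

\section{Strong asymptotics: proof of Theorem \ref{thStrong}}\label{secStrong}

Let $w$ be supported in $[-R,R]$. We return to the notation of Section \ref{secRec} and put $m_n^+=Z_{n,+\infty}$ and $m_n^-=-Z_{n,-\infty}$. By \eqref{fFormula}, $m_0^+(x)\in\HH$ a.e.\ on $\Sigma$. By \eqref{transfer} the same is true of every $m_n^+(x)$. Define $\theta_n=\arg(m_n^++m_n^-)\in(0,\pi)$ on $\Sigma$. Then \eqref{fFormula} becomes
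\begin{equation}\label{fsin}
f_n=\frac{\sin^2\theta_n}{\pi\Im m_n^+}.
\end{equation}

It suffices to prove the assertions along a further subsequence of any given subsequence of $\mathcal S$. By Lemma \ref{lmZ} i), we may thus assume that $m_n^\pm\to m^\pm$ locally uniformly in $\HH$. By Lemma \ref{lmZ} ii), the Cauchy transform of $\nu$ is $-1/(m^++m^-)$.

\begin{lm}\label{lmStrong}
We have $m_n^+\to m^+$ in measure on $\Sigma$, and $m^-=-\overline{m^+}$ a.e.\ on $\Sigma$.
\end{lm}

The second assertion is Remling's theorem \cite{Rem}. The device of freezing $m_0^+$ in the proof comes from \cite{BP}.

\begin{proof}
Fix $\delta>0$. Up to a null set, split $\Sigma$ into countably many measurable sets $E$, on each of which $m_0^+(x)$ stays within hyperbolic distance $\delta$ of a constant $\xi\in\HH$. For one such set, let $u$ be the solution with $\zeta_0(u)=\bar\xi$, and put $\widetilde m_n=-\zeta_n(u)$. By \eqref{riccati}, $\widetilde m_n$ is a Herglotz function. As in Lemma \ref{lmZ} iii), $\widetilde m_n-m_n^-\to0$ for $\Im z\geq2R$.

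For real $x$, the map $M_{0,n}^{-1}$ is a hyperbolic isometry of $\HH$. It takes $m_0^+(x)$ to $m_n^+(x)$, and $\xi$ to $-\overline{\widetilde m_n(x)}$. In the unit disk the Euclidean distance does not exceed the hyperbolic one. So $g_n=\kappa(m_n^+)$ and $h_n=\kappa(\widetilde m_n)$ satisfy
$$
|g_n-\bar h_n|\leq\delta\qquad\text{on }E.
$$

Put $g=\kappa(m^+)$ and $h=\kappa(m^-)$. By (H2) we have the weak-$*$ limits $g_n\to g$, $h_n\to h$ and $g_nh_n\to gh$. Hence $|g-\bar h|\leq\delta$ a.e.\ on $E$, and
$$
\limsup_n\int_E|g_n|^2dx\leq\Re\int_Egh\,dx+\delta|E|\leq\int_E|g|^2dx+2\delta|E|.
$$
Sum over the sets $E$ and let $\delta\to0$. We get $g=\bar h$ a.e.\ on $\Sigma$, and $\limsup\|g_n\|_{L^2(\Sigma)}\leq\|g\|_{L^2(\Sigma)}$. Together with weak convergence, this gives $g_n\to g$ in $L^2(\Sigma)$.
\end{proof}

On $\Sigma$ we now have $m^++m^-=2i\Im m^+$, and this is finite and nonzero a.e. Hence
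\begin{equation}\label{rhoFormula}
\rho=\frac1{2\pi\Im m^+}>0\qquad\text{a.e.\ on }\Sigma.
\end{equation}
By \eqref{fsin} and Lemma \ref{lmStrong}, $f_n-2\rho\sin^2\theta_n\to0$ in measure on $\Sigma$.

Next, $m_n^-$ is real on $\R$. By Lemma \ref{lmStrong}, up to an error that tends to zero in measure,
$$
e^{-2i\theta_n}=\frac{m_n^-+\overline{m_n^+}}{m_n^-+m_n^+}
\qquad\text{equals}\qquad
\frac{m_n^--m^-}{m_n^--\overline{m^-}}=\frac{1-\bar h}{1-h}\cdot\frac{\kappa(m_n^-)-h}{1-\bar h\,\kappa(m_n^-)}.
$$
Let $k\geq1$. On the set $\Sigma\cap\{|h|\leq1-\delta\}$, the $k$-th power of the last expression is a uniformly convergent power series in $\kappa(m_n^-)$, with coefficients independent of $n$. By (H2), $\kappa(m_n^-)^p\to h^p$ weak-$*$ for every $p$. So the weak limit of the series is its value at $h$, which is zero. These sets exhaust $\Sigma$ up to a null set as $\delta\to0$, and the theorem follows. \qed

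\medskip

We record a consequence. Approximating by trigonometric polynomials in $\theta$, we obtain, for every bounded continuous $\varphi$,
\begin{equation}\label{law}
\lim_{n\in\mathcal S}\int_\Sigma\varphi(f_n)\,dx=\frac1\pi\int_\Sigma\int_0^\pi\varphi\big(2\rho(x)\sin^2\theta\big)\,d\theta\,dx.
\end{equation}

\section{Proof of Corollaries \ref{corCrit} and \ref{corSharp}}\label{secCor}

\begin{proof}[Proof of Corollary \ref{corCrit}]
If $F_n\to\log(\pi)-1$ along $\mathcal S$, then Theorem \ref{thMain} with $\Sigma=\{w>0\}$ gives $|\Sigma|=2$. So in both directions we may assume that $w>0$ a.e.\ on $[-1,1]$. Then $f_n\,dx\to\rho_2\,dx$ in the weak-$*$ sense \cite{Rak,MNT}.

By \eqref{law}, the functions $f_n\log f_n$ converge in distribution on $[-1,1]$. They are bounded below, and by \eqref{value} their limit has the finite integral $1-\log(\pi)$. In this situation the integrals converge to that value if and only if the sequence is asymptotically uniformly integrable, which is condition \eqref{UI}.
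\end{proof}

\begin{proof}[Proof of Corollary \ref{corSharp}]
By dilation we may assume that $|\Sigma|=2$. Write $\Sigma$ as a disjoint union $\bigcup_{j=0}^g[\alpha_j,\beta_j]$, and put
$$
P=\prod_{j=0}^g(z-\alpha_j),\qquad Q=\prod_{j=0}^g(z-\beta_j),\qquad J=\frac{P+Q}{P-Q}.
$$
This rational function is associated with the Ahlfors function of $\mathbb C\setminus\Sigma$; compare \cite{Yud}. The quotient $Q/P$ is a Herglotz function, negative exactly on the interior of $\Sigma$. So $J$ is a real rational Herglotz function with $J(z)=z+O(1)$ and $J^{-1}([-1,1])=\Sigma$. By Boole's theorem, $J$ preserves the Lebesgue measure on $\R$. Therefore
$$
w=\frac2\pi\sqrt{1-J^2}\;\one_\Sigma
$$
is a weight. Its Cauchy transform is the bounded Herglotz function
$$
q_0=2\big(\sqrt{J^2-1}-J\big)=2\,\frac{\sqrt{Q/P}-1}{\sqrt{Q/P}+1}.
$$
It extends to a meromorphic function of degree $g+1$ on the Riemann surface of $\sqrt{PQ}$, with a pole at infinity on the second sheet.

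We use the following facts from finite gap theory; see \cite[\S5.13]{Sim} and \cite[Chapters 8 and 9]{Tes}. A Jacobi matrix with such an $m$-function is the right half of an almost periodic two-sided Jacobi matrix which is reflectionless on $\Sigma$. The diagonal Green functions of the latter have the form $-\prod_{j=1}^g(z-\lambda_{j,n})/\sqrt{PQ}$, with $\lambda_{j,n}$ in the closure of the $j$-th gap, and on $\Sigma$ they equal $i/(2\Im m_n^+)$. By \eqref{fsin},
\begin{equation}\label{dominated}
f_n\leq C|PQ|^{-1/2}\in L^{3/2}(\Sigma),
\end{equation}
with $C$ independent of $n$.

The function $m_n^+/a_{n+1}^2$ is the $m$-function of the Jacobi matrix with its first $n+1$ rows and columns removed. By almost periodicity, it tends to $q_0$ along some sequence of degrees. Pass to a subsequence along which $a_{n+1}$ and $m_n^-$ also converge. By \eqref{rhoFormula}, the density $\rho$ is a constant multiple of $1/\Im q_0$ on $\Sigma$, hence of $\rho_2\circ J$.

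By \eqref{dominated}, formula \eqref{law} extends to $\varphi(t)=t$ and to $\varphi(t)=t\log t$. The first choice gives $\int_\Sigma\rho\,dx=1$. Since $J$ preserves the Lebesgue measure, $\rho=\rho_2\circ J$, and $\rho$ has the same distribution as $\rho_2$. The second choice and \eqref{value} now give $F_n\to\log(\pi)-1$ along our subsequence. Together with Theorem \ref{thMain}, this completes the proof.
\end{proof}

\end{document}
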